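\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Mone}{\mathcal M_1}
\newcommand{\Bb}{\mathcal B_b}
\newcommand{\Bbb}{\mathcal B_{bb}}
\newcommand{\Pad}{\Pcal^{\mathrm{ad}}}
\newcommand{\Qad}{\Qcal^{\mathrm{ad}}}
\newcommand{\E}{\mathbb E}
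\newcommand{\Eup}{\overline{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\G}{\mathsf G}
\renewcommand{\P}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\RR}{\mathsf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}^*}

\title{Strong duality for repeated betting:\\ the growth rate behind the GROW criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The GROW value of a composite null $\Pcal$ and a composite alternative $\Qcal$ is the value of a single bet. Ram, Larsson, Ruf and Ramdas showed that, for bounded bets, it is the relative entropy of a pair of finitely additive measures. We solve the repeated problem, in which the law of each observation is chosen from $\Pcal$, or from $\Qcal$, in light of the past. The hypotheses are arbitrary convex analytic sets of laws on a Polish space, with no domination or compactness. For every horizon and every concave utility we prove an exact strong duality whose dual side is a recursion in one real variable. It gives the minimax power at every sample size and level, even when no least favorable pair exists. We show that the bounded GROW value is the optimal almost sure growth rate, the Stein exponent, and the constant in Wald's bound. When a GROW e-variable with bounded logarithm exists, we also find the $\sqrt n$ term, which need not be Gaussian. For i.i.d.\ data the picture can fail completely: there are weakly closed convex hypotheses for which every Borel test based on one observation is useless, while two independent observations give a test with no errors.
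\end{abstract}

\section{Introduction}

Let $\Omega$ be a Polish space and $\Mone$ the space of its Borel probability measures, with the weak topology. Functions are Borel unless we say otherwise. Fix a nonempty null $\Pcal\subseteq\Mone$ and a nonempty alternative $\Qcal\subseteq\Mone$. Let $\Ecal$ consist of the e-variables, the functions $X\colon\Omega\to[0,\infty]$ with $\sup_{\P\in\Pcal}\E_\P[X]\le1$, and let $\Ecal_b$ consist of the bounded ones. The GROW value of Gr\"unwald, de Heide and Koolen \cite{GHK} and its bounded version are
\[
\G=\sup_{X\in\Ecal}\inf_{\Q\in\Qcal}\E_\Q[\log X],\qquad
\G_b=\sup_{X\in\Ecal_b}\inf_{\Q\in\Qcal}\E_\Q[\log X].
\]
Ram, Larsson, Ruf and Ramdas \cite{RLRR} showed that these can differ, and that one always has
\begin{equation}\label{eq:static}
\G_b=\min_{(\mu,\nu)\in\Ccal}H(\nu\mid\mu),\qquad \Ccal=\cco(\Pcal)\times\cco(\Qcal).
\end{equation}
Here $H$ is relative entropy and $\cco$ is the weak-$*$ closed convex hull among finitely additive measures.

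Both values concern one bet, but the reason for taking logarithms lies in repeated betting. For simple hypotheses, $H(\Q\mid\P)$ is the best almost sure growth rate of wealth \cite{Kelly,Breiman}. It is also the exponent in Stein's lemma and the constant in Wald's bound on expected sample size. The identity \eqref{eq:static} does not say whether any of this survives for composite hypotheses. Repeating a good bet gives one inequality. The other requires data that are hard to bet on, and a finitely additive pair does not generate data. Nor does it obey Fubini's theorem, and we shall see that this is a real obstruction.

We work in the model natural to betting. Under the null, the conditional law of each observation given the past lies in $\Pcal$, and under the alternative it lies in $\Qcal$. We call this the \emph{adaptive} model.

Several cases are understood. The theorem of Huber and Strassen \cite{HS} gives exactly minimax tests for classes generated by 2-alternating capacities, which have a least favorable pair. Brand\~ao, Harrow, Lee and Peres \cite{BHLP} found the Stein exponent in the adaptive model for closed convex classes on a finite $\Omega$, and Modak et al.\ \cite{Modak} studied sequential tests in that setting. Fau\ss, Zoubir and Poor \cite{FZP} characterized minimax sequential tests for classes of densities, through least favorable laws that depend on the running likelihood ratios. All these works rely on countably additive worst cases. For i.i.d.\ data, Ram and Ramdas \cite{RR} expressed the worst-case expected growth rate as a limit of $n$-sample GROW values, which reduces to one observation under convexity and compactness assumptions. Degenne and Serr\'e \cite{DS} showed that, for a simple alternative, this limit also governs almost sure growth, error exponents and stopping times.

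\subsection*{Summary of our main results}

In the first four results, $\Pcal$ and $\Qcal$ are arbitrary convex analytic sets, for example convex Borel sets. Each pair in $\Ccal$ has a likelihood ratio, whose law is an ordinary probability measure on $[0,\infty)$. Let $\Lambda$ be the set of these laws, and put
\begin{equation}\label{eq:T}
Tg(y)=\inf_{\lambda\in\Lambda}\int g(yz)\,\lambda(dz),\qquad y\ge0.
\end{equation}

\begin{enumerate}
\item Theorem~\ref{thm:dual} shows that the best worst-case expected utility of an e-variable based on $n$ observations is exactly $\min_{y\ge0}\{y+T^nU^*(y)\}$, where $U^*$ is the conjugate of the utility $U$. For the logarithm this equals $n\G_b$. Another choice of $U$ gives a Neyman--Pearson lemma: the minimax power at level $\alpha$ is
\[
\pi_n(\alpha)=\min_{y\ge0}\{\alpha y+T^ng(y)\},\qquad g(y)=(1-y)^+.
\]

\item Theorem~\ref{thm:num} extends the numeraire property of \cite{LRR} to composite alternatives. Against any given bettor, countably additive laws from $\Qcal$ can be chosen adaptively so that the bettor does no better than the likelihood ratio of the finitely additive pair.

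\item Theorem~\ref{thm:rates} shows that $\G_b$ is the optimal almost sure growth rate, the Stein exponent (with a strong converse), and the constant for expected sample size. So when $\G>\G_b$, it is the bounded value that is a growth rate.

\item If $\G_b$ is attained by an e-variable with bounded, nondegenerate logarithm, Theorem~\ref{thm:second} finds the limit of $\pi_n(e^{-n\G_b+x\sqrt n})$. It is a $G$-normal distribution function, which can be non-Gaussian even on four points.

\item For i.i.d.\ data, the $n$-sample bounded GROW value equals $n\G_b$ when the hypotheses are convex and dominated. Without domination this is false. Theorem~\ref{thm:two} gives explicit weakly closed convex hypotheses with $\G=\G_b=0$ that are separated perfectly by two independent observations.

\item Theorem~\ref{thm:nonanalytic} shows that analyticity cannot be dropped. Without it, the same jump can occur in the adaptive model.
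\end{enumerate}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:dual} proves the duality and the numeraire property, and Section~\ref{sec:rates} derives the rates. Section~\ref{sec:examples} treats independent observations and gives the counterexamples. The appendix proves the preliminary lemmata.

\section{Preliminaries}\label{sec:prelim}

The following assumption is in force until the end of Section~\ref{sec:rates}, and in the appendix.

\begin{assumption}\label{ass}
$\Pcal$ and $\Qcal$ are convex analytic subsets of $\Mone$.
\end{assumption}

Convexity only means that the data-generating mechanism may randomize. The convex hull of an analytic set is analytic, and passing to convex hulls changes neither $\Ecal$ nor $\G_b$.

A \emph{strategy in $\Pcal$} is a sequence of Borel maps $K_t\colon\Omega^{t-1}\to\Mone$, $t\ge1$, with values in $\Pcal$. It defines a law on $\Omega^\N$ under which $\omega_t$ has conditional distribution $K_t(\omega_1,\dots,\omega_{t-1})$. Let $\Pad$ be the set of these laws, and define $\Qad$ likewise. For $u\ge0$ on $\Omega^t$ we write
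\[
\Eup u(h)=\sup_{\P\in\Pcal}\int u(h,\omega)\,\P(d\omega),\qquad h\in\Omega^{t-1}.
\]
An \emph{e-process} is a sequence $E_t\colon\Omega^t\to[0,\infty]$, $t\ge0$, with $\E_\bP[E_\tau]\le1$ for all $\bP\in\Pad$ and all bounded stopping times $\tau$. A \emph{test supermartingale} is a sequence $W_t\colon\Omega^t\to[0,\infty]$ with $W_0=1$ and $\Eup W_t\le W_{t-1}$ everywhere. Test supermartingales are e-processes.

Let $\Bb$ be the space of bounded functions on $\Omega$, and let $\Bbb$ consist of the positive functions with bounded logarithm. Let $\Ecal^n_{bb}$ be the set of positive functions on $\Omega^n$ with bounded logarithm and with expectation at most one under all of $\Pad$. We write $\Ecal_{bb}=\Ecal^1_{bb}$. Replacing $X$ by $\eps+(1-\eps)X$ shows that $\Ecal_b$ may be replaced by $\Ecal_{bb}$ in the definition of $\G_b$.

Analyticity enters through the next two lemmata.

\begin{lemma}\label{lem:select}
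Let $A\subseteq\Omega^{t-1}\times\Qcal$ be analytic, with a nonempty section over every $h\in\Omega^{t-1}$. For every law $\rho$ on $\Omega^{t-1}$ there is a Borel map $K\colon\Omega^{t-1}\to\Qcal$ with $(h,K(h))\in A$ for $\rho$-almost all $h$. The same holds with $\Pcal$ in place of $\Qcal$.
\end{lemma}

We always apply this for $t=1,2,\dots$ in turn, with $\rho$ the law generated by the kernels already chosen.

\begin{lemma}\label{lem:dom}
For every e-process $E$ there is a test supermartingale $W$ with $E_t\le W_t$ everywhere, for all $t$.
\end{lemma}

Majorization results of this kind belong to the theory of analytic gambling houses \cite{DM}, and we claim no novelty for Lemma~\ref{lem:dom}. Clerico \cite{Clerico} proved an explicit version for hypotheses given by constraints.

We next attach a likelihood ratio to a pair of finitely additive probabilities. By Gelfand's theorem there are a compact Hausdorff space $\hat\Omega$ and an isometric isomorphism of ordered algebras $f\mapsto\hat f$ from $\Bb$ onto $C(\hat\Omega)$. It commutes with composition by continuous functions. A finitely additive probability $\mu$ corresponds to a Radon probability $\hat\mu$ through $\E_\mu[f]=\int\hat f\,d\hat\mu$.

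\begin{definition}\label{def:Lambda}
For $(\mu,\nu)\in\Ccal$, let $\hat\mu=D\hat\nu+\hat\mu_s$ be the Lebesgue decomposition, and let $\lambda_{\mu,\nu}$ be the law of $D$ under $\hat\nu$. Set $\Lambda=\{\lambda_{\mu,\nu}:(\mu,\nu)\in\Ccal\}$.
\end{definition}

Thus $D$ plays the role of $d\mu/d\nu$, and each $\lambda\in\Lambda$ has mean at most one.

A \emph{utility} is a concave nondecreasing function $U\colon(0,\infty)\to\R$. Its conjugate is $U^*(y)=\sup_{x>0}\{U(x)-xy\}\in(-\infty,\infty]$, for $y\ge0$.

\begin{lemma}\label{lem:conj}
For $(\mu,\nu)\in\Ccal$, a utility $U$, and $y\ge0$,
\[
\sup_{f\in\Bbb}\bigl(\E_\nu[U(f)]-y\E_\mu[f]\bigr)=\int U^*(yz)\,\lambda_{\mu,\nu}(dz).
\]
In particular, $H(\nu\mid\mu)=-\int\log z\,\lambda_{\mu,\nu}(dz)$.
\end{lemma}

\section{Strong duality for repeated betting}\label{sec:dual}

\begin{theorem}\label{thm:dual}
For every utility $U$ and every $n\ge1$,
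\begin{equation}\label{eq:dual}
\sup_{X\in\Ecal^n_{bb}}\ \inf_{\bQ\in\Qad}\E_\bQ[U(X)]=\min_{y\ge0}\bigl\{y+T^nU^*(y)\bigr\},
\end{equation}
where $T$ is given by \eqref{eq:T} and the common value may be infinite.
\end{theorem}

We give two consequences before the proof.

\begin{corollary}\label{cor:log}
For every $n$, $\ \sup_{X\in\Ecal^n_{bb}}\inf_{\bQ\in\Qad}\E_\bQ[\log X]=n\G_b$.
\end{corollary}

\begin{proof}
Here $U^*(y)=-\log y-1$, so Lemma~\ref{lem:conj} and \eqref{eq:static} give $T^nU^*=U^*+n\G_b$.
\end{proof}

For $\alpha\in(0,1)$, let $\pi_n(\alpha)$ be the supremum of $\inf_{\bQ\in\Qad}\E_\bQ[\phi]$ over all tests $\phi\colon\Omega^n\to[0,1]$ with $\sup_{\bP\in\Pad}\E_\bP[\phi]\le\alpha$.

\begin{corollary}[Neyman--Pearson lemma]\label{cor:NP}
With $g(y)=(1-y)^+$,
\[
\pi_n(\alpha)=\min_{y\ge0}\{\alpha y+T^ng(y)\}.
\]
Consequently, if $D_1,\dots,D_n$ are random variables whose successive conditional laws lie in $\Lambda$, then
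\begin{equation}\label{eq:NPbound}
\pi_n(\alpha)\le\alpha y+\Pr(yD_1\cdots D_n<1),\qquad y\ge0.
\end{equation}
\end{corollary}

\begin{proof}
Take $U(x)=\alpha x\wedge1$, so that $U^*(y)=g(y/\alpha)$. If $X\in\Ecal^n_{bb}$, then $U(X)$ is a test of level $\alpha$. If $\phi$ is such a test, then $X=\eps+(1-\eps)\phi/\alpha$ lies in $\Ecal^n_{bb}$ and $U(X)\ge(1-\eps)\phi$. So the left side of \eqref{eq:dual} is $\pi_n(\alpha)$, and rescaling $y$ gives the formula. The process $T^{n-t}g(yD_1\cdots D_t)$ is a submartingale, and $g\le\1_{[0,1)}$. This gives \eqref{eq:NPbound}.
\end{proof}

\begin{remark}
Suppose one $\lambda^*\in\Lambda$ minimizes $\int(1-yz)^+\lambda(dz)$ for all $y$ at once, as happens for a least favorable pair in the sense of \cite{HS}. A bounded, continuous, convex, nonincreasing function is a constant plus a mixture of the functions $y\mapsto(1-cy)^+$. Hence $T$ selects $\lambda^*$ at every step, and $\pi_n$ is the power function of the simple i.i.d.\ problem given by that pair. In general the minimizer depends on the time remaining and on the current likelihood ratio, as in \cite{FZP}. For $n=1$, the two corollaries are \eqref{eq:static} and a fixed-level form of the total variation duality in \cite{LRRtest}.
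\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
For $w>0$ put
\[
V_n(w)=\sup_{X\in\Ecal^n_{bb}}\inf_{\bQ\in\Qad}\E_\bQ[U(wX)],
\]
so that $V_0=U$. Define $U_0=U$ and, as long as $U_k$ is a utility,
\[
U_{k+1}(w)=\sup\Bigl\{\inf_{\Q\in\Qcal}\E_\Q[U_k(f)]: f\in\Bbb,\ \Eup f\le w\Bigr\}.
\]
The function $U_{k+1}$ is concave, nondecreasing and at least $U_k$. So it is either a utility or identically infinite.

Assuming that $U_0,\dots,U_{n-1}$ are utilities, we prove by induction that $V_n=U_n$ and $U_n^*=T^nU^*$. This suffices. If $U_n$ is a utility, then $U_n(1)=\min_{y\ge0}\{y+U_n^*(y)\}$, with the minimum attained at a supergradient. If $U_n\equiv\infty$, then both sides of \eqref{eq:dual} are infinite at horizon $n$, and hence at every later horizon.

\emph{Step 1: $V_n\ge U_n$.} In the definition of $U_n(w)$ we may restrict to $f$ with finitely many values, by uniform approximation from below. Fix such an $f$. For each of its values $v$, choose $X_v\in\Ecal^{n-1}_{bb}$ with $\inf_\bQ\E_\bQ[U(vX_v)]\ge U_{n-1}(v)-\eps$, and set
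\[
X=w^{-1}f(\omega_1)\,X_{f(\omega_1)}(\omega_2,\dots,\omega_n).
\]
Freezing $\omega_1$ in a strategy leaves a strategy. Therefore $X\in\Ecal^n_{bb}$, and
\[
\E_\bQ[U(wX)]\ge\inf_{\Q\in\Qcal}\E_\Q[U_{n-1}(f)]-\eps\qquad\text{for all }\bQ\in\Qad.
\]

\emph{Step 2: $V_n\le U_n$.} We may assume that $U_n$ is a utility. Let $X\in\Ecal^n_{bb}$ be bounded by $m\ge1$. The sequence equal to $X$ at time $n$ and to zero at other times is an e-process. Let $W$ dominate it as in Lemma~\ref{lem:dom}, and put $Y_t=w(W_t\wedge m)+\eps$. Then $Y_t(h,\cdot)\in\Bbb$ and $\Eup Y_t\le Y_{t-1}$. For $t\le n$, the set
\[
\bigl\{(h,\Q)\in\Omega^{t-1}\times\Qcal:\ \E_\Q[U_{n-t}(Y_t(h,\cdot))]\le U_{n-t+1}(Y_{t-1}(h))+\eps\bigr\}
\]
is analytic. Its sections are nonempty by the definition of $U_{n-t+1}$. Lemma~\ref{lem:select} yields $\bQ\in\Qad$ with
\[
\E_\bQ[U(wX)]\le\E_\bQ[U_0(Y_n)]\le U_n(w+\eps)+n\eps.
\]
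Now let $\eps\downarrow0$ and use the continuity of $U_n$.

\emph{Step 3: $U_n^*=TU_{n-1}^*$.} This is the conjugacy argument familiar from robust utility maximization \cite{SW}. For $y\ge0$,
\[
U_n^*(y)=\sup_{f\in\Bbb}\Bigl(\inf_{\Q\in\Qcal}\E_\Q[U_{n-1}(f)]-y\Eup f\Bigr)
=\sup_{f\in\Bbb}\min_{(\mu,\nu)\in\Ccal}\bigl(\E_\nu[U_{n-1}(f)]-y\E_\mu[f]\bigr).
\]
The last bracket is concave and norm continuous in $f$. It is affine and continuous in $(\mu,\nu)$ on the weak-$*$ compact convex set $\Ccal$. Sion's theorem exchanges the supremum and the minimum, and Lemma~\ref{lem:conj} identifies the result as $TU_{n-1}^*(y)$.
\end{proof}

For an infinite horizon we need a pathwise statement. Under a simple alternative, any test supermartingale divided by the product of the numeraires is a supermartingale \cite{LRR}. In the next theorem, $1/D_t$ takes the place of the numeraire.

\begin{theorem}[Numeraire property]\label{thm:num}
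Let $\lambda\in\Lambda$ and $\eps>0$, and let $W$ be a test supermartingale such that each $W_t$ is bounded. Then some probability space with a filtration $(\mathcal G_t)$ carries adapted sequences $(\omega_t)$ and $(D_t)$ such that:
\begin{enumerate}
\item[(i)] the law of $(\omega_t)$ belongs to $\Qad$;
\item[(ii)] $D_t$ has law $\lambda$ and is independent of $\mathcal G_{t-1}$;
\item[(iii)] $(W_t+\eps2^{-t})D_1\cdots D_t$, $t\ge0$, is a supermartingale.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\lambda=\lambda_{\mu,\nu}$. Let $\ell\colon(0,1)\to[0,\infty)$ be nonincreasing, with law $\lambda$ under Lebesgue measure. For a law $\rho$ on $[0,m]$ with quantile function $q_\rho$, put
\[
\Psi(\rho)=\int_0^1q_\rho(u)\ell(u)\,du.
\]
By dominated convergence, $\Psi$ is weakly continuous.

Let $f\colon\Omega\to[0,m]$. Since $\nu$ lies in the weak-$*$ closure of $\Qcal$, the law $\hat\nu\circ\hat f^{-1}$ lies in the weak closure of $\{\Q\circ f^{-1}:\Q\in\Qcal\}$. The Hardy--Littlewood rearrangement inequality then gives
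\[
\inf_{\Q\in\Qcal}\Psi(\Q\circ f^{-1})\le\Psi(\hat\nu\circ\hat f^{-1})\le\int\hat fD\,d\hat\nu\le\E_\mu[f]\le\Eup f.
\]
We apply this to $f=W_t(h,\cdot)$. The map $(h,\Q)\mapsto\Q\circ W_t(h,\cdot)^{-1}$ is Borel. So Lemma~\ref{lem:select} yields $\bQ\in\Qad$ under which the conditional law $\rho_t$ of $W_t$, given $\omega_1,\dots,\omega_{t-1}$, satisfies
\[
\Psi(\rho_t)\le W_{t-1}+\eps2^{-t}\quad\text{a.s.}
\]

Adjoin i.i.d.\ uniform variables $R_t$, independent of the data, and let $\mathcal G_t=\sigma(\omega_s,R_s:s\le t)$. The distributional transform
\[
\zeta_t=\rho_t([0,W_t))+R_t\,\rho_t(\{W_t\})
\]
is uniform given $\mathcal G_{t-1}$, and $W_t=q_{\rho_t}(\zeta_t)$ almost surely \cite{Rusch}. Set $D_t=\ell(\zeta_t)$. Then (i) and (ii) hold, and $\E[W_tD_t\mid\mathcal G_{t-1}]=\Psi(\rho_t)$. Since $\lambda$ has mean at most one,
\[
\E[(W_t+\eps2^{-t})D_t\mid\mathcal G_{t-1}]\le W_{t-1}+\eps2^{-(t-1)},
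\]
which proves (iii).
\end{proof}

\section{The bounded GROW value as a rate}\label{sec:rates}

\subsection{Growth, error exponents and sample size}

A sequential test of level $\alpha\in(0,1)$ is a stopping time $\tau$ with $\bP(\tau<\infty)\le\alpha$ for all $\bP\in\Pad$. Let $S(\alpha)$ be the infimum of $\sup_{\bQ\in\Qad}\E_\bQ[\tau]$ over these tests. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{thm:rates}
The following statements hold for every value of $\G_b\in[0,\infty]$.
\begin{enumerate}
\item[(a)] Some test supermartingale satisfies $\liminf_nn^{-1}\log W_n\ge\G_b$ almost surely under every $\bQ\in\Qad$. Conversely, for every e-process $E$ and $\eps\in(0,1)$ there is $\bQ\in\Qad$ with
\[
\bQ\Bigl(\limsup_{n}n^{-1}\log E_n\le\G_b\Bigr)\ge1-\eps.
\]
\item[(b)] $\pi_n(e^{-nr})\to1$ if $0<r<\G_b$, and $\pi_n(e^{-nr})\to0$ if $r>\G_b$.
\item[(c)] $S(\alpha)\ge\log(1/\alpha)/\G_b$ for every $\alpha$, and $S(\alpha)/\log(1/\alpha)\to1/\G_b$ as $\alpha\downarrow0$.
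\end{enumerate}
\end{theorem}

\begin{proof}
The direct halves are standard. For $r<\G_b$, choose $X\in\Ecal_{bb}$ with $\inf_\Q\E_\Q[\log X]>r$, and let $W_n=\prod_{t\le n}X(\omega_t)$. By Azuma's inequality, $\bQ(W_n<e^{nr})$ decays exponentially, uniformly over $\Qad$. This gives the first half of (b). A countable mixture of these processes, with $r\uparrow\G_b$, gives the first half of (a). If $r>0$, let $\tau$ be the first time that $W_n\ge1/\alpha$. It has level $\alpha$ by Ville's inequality, and optional stopping gives $r\,\E_\bQ[\tau]\le\log(1/\alpha)+\|\log X\|_\infty$. This gives the upper bound in (c).

For the converses we may assume $\G_b<\infty$. Let $\lambda$ come from a minimizing pair in \eqref{eq:static}. Let $D_t$ be i.i.d.\ with law $\lambda$, and put $\Pi_n=D_1\cdots D_n$. By Lemma~\ref{lem:conj}, $\log D_t$ is integrable with mean $-\G_b$. Hence $n^{-1}\log\Pi_n\to-\G_b$ almost surely.

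For (b), apply \eqref{eq:NPbound} with $y=e^{nr'}$, where $\G_b<r'<r$.

For (a), Egorov's theorem provides constants $m_n\in(0,\infty)$, depending only on $\lambda$ and $\eps$, such that
\[
n^{-1}\log m_n\to\G_b,\qquad\Pr(m_n\Pi_n\ge1\text{ for all }n\ge1)\ge1-\eps/2.
\]
Put $M_n=4m_n/\eps$. Let $W$ dominate $E$ as in Lemma~\ref{lem:dom}, and let $\tau=\inf\{n\ge1:W_n\ge M_n\}$. Define $W'_n=W_n$ for $n<\tau$ and $W'_n=M_\tau$ for $n\ge\tau$. This is a test supermartingale with each $W'_n$ bounded, so Theorem~\ref{thm:num} applies to it. By Ville's inequality,
\[
\Pr\Bigl(\sup_nW'_n\Pi_n\ge4/\eps\Bigr)\le(1+\eps)\eps/4\le\eps/2.
\]
Therefore $\Pr(\tau<\infty)\le\eps$. On $\{\tau=\infty\}$ we have $E_n<M_n$ for all $n\ge1$, which proves (a).

For (c), let $\tau$ have level $\alpha$ and finite worst-case mean. Dominate the e-process $\alpha^{-1}\1_{\{\tau\le t\}}$ by a test supermartingale $W$, and apply Theorem~\ref{thm:num} to $W\wedge\alpha^{-1}$. Optional stopping gives $\E[\Pi_\tau]\le(1+\eps)\alpha$. By Wald's identity and Jensen's inequality,
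\[
\G_b\,\E_\bQ[\tau]=-\E[\log\Pi_\tau]\ge\log(1/\alpha)-\log(1+\eps).
\]
Bound $\E_\bQ[\tau]$ by its supremum over $\Qad$ and let $\eps\downarrow0$.
\end{proof}

\begin{remark}
The $\eps$ in (a) is needed. Take $\Pcal=\{\delta_0\}$ and $\Qcal=\{(1-s)\delta_0+s\delta_1:0<s\le1\}$. Then $\G_b=0$, but the bet $1+\infty\1_{\{1\}}$ gives infinite wealth with positive probability under every $\bQ\in\Qad$.

The theorem also bears on the gap between $\G$ and $\G_b$. In \cite[Example~5.1]{RLRR} one has $\G=\log2$ and $\G_b=0$. There, expected log-wealth can be made to grow linearly, but no exponential growth of wealth itself can be guaranteed in the adaptive model.
\end{remark}

\subsection{When a GROW e-variable with bounded logarithm exists}

Suppose that some $X^*\in\Ecal_{bb}$ satisfies $\inf_{\Q\in\Qcal}\E_\Q[\log X^*]=\G_b$, and put
\[
v(\nu)=\E_\nu[(\log X^*-\G_b)^2].
\]
Relative entropy is weak-$*$ lower semicontinuous by \cite[Lemma~2.4]{RLRR}, so the minimizing pairs in \eqref{eq:static} form a compact set. Let $\sigma_-^2$ and $\sigma_+^2$ be the minimum and maximum of $v(\nu)$ over this set. Write $\sigma(x)=\sigma_+$ for $x\ge0$ and $\sigma(x)=\sigma_-$ for $x<0$.

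\begin{theorem}\label{thm:second}
If such an $X^*$ exists and $\sigma_->0$, then for every $x\in\R$,
\[
\lim_{n\to\infty}\pi_n\bigl(e^{-n\G_b+x\sqrt n}\bigr)=F(x),\qquad\text{where }
F(x)=\frac{2}{\sigma_-+\sigma_+}\int_{-\infty}^x\frac{e^{-u^2/(2\sigma(u)^2)}}{\sqrt{2\pi}}\,du.
\]
\end{theorem}

When $\sigma_-=\sigma_+$, this is the Gaussian limit that Strassen \cite{Strassen} found for simple hypotheses. In general, $F$ is the lower distribution function of Peng's $G$-normal law \cite{Peng}. The idea of switching between two variances also underlies the timid/bold feedback codes of \cite{WSA}. An extra difficulty here is that $\Qcal$ may contain laws with $\E_\Q[\log X^*]=\G_b$ and $v(\Q)\notin[\sigma_-^2,\sigma_+^2]$. We handle them by tilting the bet $X^*$ slightly at each step.

\begin{proof}
For a minimizing pair, the density $D$ of Definition~\ref{def:Lambda} satisfies $\int\hat X^*D\,d\hat\nu\le1$ and $\int\log(\hat X^*D)\,d\hat\nu\ge0$. By strict concavity of the logarithm, $\hat X^*D=1$ $\hat\nu$-almost surely. So $-\log D-\G_b$ is bounded and centered, with variance $v(\nu)$. In particular, $\sigma_->0$ forces $\G_b>0$, and $\alpha_n=e^{-n\G_b+x\sqrt n}$ is eventually less than one.

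\emph{Step 1: an expansion.} Fix $a,\delta>0$, and let $\psi(s,z)=F(z/\sqrt s)$ on $[\delta,1+\delta]\times\R$. Since $\sigma(u)^2F''(u)=-uF'(u)$, we have $\psi_s=\frac12\sigma(z)^2\psi_{zz}$. The derivatives $\psi_s,\psi_z,\psi_{zz}$ are bounded and Lipschitz. Moreover $\psi_z>0$, the ratio $\psi_{zz}^2/\psi_z$ is bounded, and $\psi_{zz}$ has the sign of $-z$.

Put $s_t=1+\delta-t/n$. If $Z_t=Z_{t-1}+\xi_t/\sqrt n$ with $\xi_t$ uniformly bounded, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\psi(s_t,Z_t)-\psi(s_{t-1},Z_{t-1})=\frac{\psi_z\,\xi_t}{\sqrt n}+\frac{\psi_{zz}}{2n}\bigl(\xi_t^2-\sigma(Z_{t-1})^2\bigr)+O(n^{-3/2}).
\end{equation}
The derivatives are evaluated at $(s_{t-1},Z_{t-1})$. All $O$-terms in this proof are uniform in $t$, the history and the strategy.

\emph{Step 2: the upper bound.} Start at $Z_0=x+a$. Draw $D_t$ from the law $\lambda_{\mu,\nu}$ of a minimizing pair with $v(\nu)=\sigma(Z_{t-1})^2$, and let $\xi_t=-\log D_t-\G_b$. By \eqref{eq:taylor}, $\E[\psi(\delta,Z_n)]\to\psi(1+\delta,x+a)$. The bound \eqref{eq:NPbound} with $y=1/(n\alpha_n)$ reads
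\[
\pi_n(\alpha_n)\le\frac1n+\Pr\Bigl(Z_n>a-\frac{\log n}{\sqrt n}\Bigr).
\]
Markov's inequality now gives $\limsup_n\pi_n(\alpha_n)\le\psi(1+\delta,x+a)/\psi(\delta,a/2)$. Let $\delta\downarrow0$ and then $a\downarrow0$.

\emph{Step 3: two auxiliary bets.} Fix $\eta>0$. On each of the compact sets $\{(\mu,\nu)\in\Ccal:\pm(v(\nu)-\sigma_\pm^2)\ge\eta\}$, the difference $H(\nu\mid\mu)-\G_b$ is bounded away from zero. Since $v$ is bounded, there is $\theta>0$ such that
\[
H(\nu\mid\mu)\mp\theta(v(\nu)-\sigma_\pm^2)\ge\G_b-\theta\eta\quad\text{on }\Ccal.
\]
The duality with offsets \cite[Theorem~3.4]{RLRR}, applied to the offset $\Q\mapsto\E_\Q[f]$ with $f\in\Bb$, gives
\[
\sup_{X\in\Ecal_{bb}}\inf_{\Q\in\Qcal}\E_\Q[\log X-f]\ge\min_{(\mu,\nu)\in\Ccal}\bigl(H(\nu\mid\mu)-\E_\nu[f]\bigr).
\]
Hence there are $X_+,X_-\in\Ecal_{bb}$ with
\begin{equation}\label{eq:aux}
\E_\Q[\log X_\pm]-\G_b\ge\pm\theta(v(\Q)-\sigma_\pm^2)-2\theta\eta,\qquad\Q\in\Qcal.
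\end{equation}

\emph{Step 4: the lower bound.} Start at $Z_0=x-a$. At time $t$, take the sign $+$ if $Z_{t-1}\ge0$ and $-$ otherwise, so that $\psi_{zz}=\mp|\psi_{zz}|$. Bet
\[
X_t=(X^*)^{1-\kappa_t}X_\pm^{\kappa_t},\qquad\kappa_t=\min\Bigl\{1,\frac{|\psi_{zz}|}{2\theta\sqrt n\,\psi_z}\Bigr\},
\]
which is an e-variable by H\"older's inequality. Let $\xi_t=\log X_t(\omega_t)-\G_b$, and let $\Q\in\Qcal$ be the conditional law of $\omega_t$.

If $\kappa_t<1$, then \eqref{eq:aux} and the estimate $\E_\Q[\xi_t^2]=v(\Q)+O(\kappa_t)$ give
\begin{align*}
\frac{\psi_z\,\E_\Q[\xi_t]}{\sqrt n}&\ge\frac{|\psi_{zz}|}{2n}\bigl(\pm(v(\Q)-\sigma_\pm^2)-2\eta\bigr),\\
\frac{\psi_{zz}}{2n}\bigl(\E_\Q[\xi_t^2]-\sigma_\pm^2\bigr)&=\mp\frac{|\psi_{zz}|}{2n}\bigl(v(\Q)-\sigma_\pm^2\bigr)+O(n^{-3/2}).
\end{align*}
The second line uses the bound on $\psi_{zz}^2/\psi_z$. On adding the two lines, the terms involving $v(\Q)$ cancel. If $\kappa_t=1$, the same bound gives $\psi_{zz}=O(n^{-1/2})$ and $\psi_z=O(n^{-1})$. In both cases, the conditional mean of \eqref{eq:taylor} is at least $-\eta\|\psi_{zz}\|_\infty/n-O(n^{-3/2})$.

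The test that rejects when $\prod_{t\le n}X_t(\omega_t)\ge1/\alpha_n$ has level $\alpha_n$, and it rejects exactly when $Z_n\ge-a$. Since $\1_{\{Z_n\ge-a\}}\ge\psi(\delta,Z_n)-\psi(\delta,-a)$, we obtain
\[
\liminf_n\pi_n(\alpha_n)\ge\psi(1+\delta,x-a)-\eta\|\psi_{zz}\|_\infty-\psi(\delta,-a).
\]
Let $\eta$, $\delta$ and $a$ tend to zero, in that order.
\end{proof}

\begin{example}\label{ex:four}
Let $\Omega=\{1,2\}\times\{0,1\}$. On $\{1\}\times\{0,1\}$, let $\P_1$ and $\Q_1$ be Bernoulli with parameters $(1-\sqrt{2/3})/2$ and $1/2$. On $\{2\}\times\{0,1\}$, let $\P_2$ and $\Q_2$ be Bernoulli with parameters $1/4$ and $3/4$. Take $\Pcal=\co\{\P_1,\P_2\}$ and $\Qcal=\co\{\Q_1,\Q_2\}$.

Both pairs have relative entropy $\frac12\log3$. So this number is $\G_b$, and it is attained by the e-variable $X^*$ equal to $d\Q_i/d\P_i$ on the $i$th part. Here $\sigma_+=\log(\sqrt2+\sqrt3)$ and $\sigma_-=\frac{\sqrt3}2\log3$. At level $e^{-n\G_b}$, the minimax power tends to $\sigma_-/(\sigma_-+\sigma_+)\approx0.454$. For independent observations, repeating $X^*$ gives limiting power $1/2$, by the central limit theorem. Adaptivity therefore matters at order $\sqrt n$ even on a finite space.
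\end{example}

\section{Independent observations and counterexamples}\label{sec:examples}

Let $\G_b^{(n)}$ be the bounded GROW value of the null $\{\P^{\otimes n}:\P\in\Pcal\}$ against the alternative $\{\Q^{\otimes n}:\Q\in\Qcal\}$. Products of e-variables show that $\G_b^{(n)}\ge n\G_b$. In view of Corollary~\ref{cor:log}, one might expect equality for all convex analytic hypotheses.

\subsection{When $\Pcal$ and $\Qcal$ are dominated}

\begin{proposition}
If $\Pcal$ and $\Qcal$ are convex and dominated by a probability measure $\RR$, then $\G_b^{(n)}=n\G_b$ for all $n$.
\end{proposition}

\begin{proof}
Assume $\G_b<\infty$ and let $(\mu,\nu)$ be a minimizing pair. Both measures vanish on $\RR$-null sets. Let $\mathcal D$ be the convex set of pairs $(\P',\Q')$ of probability measures dominated by $\RR$ with $H(\Q'\mid\P')\le\G_b$. For a finite partition $\{A_i\}$, the pair
\[
\Bigl(\sum_i\mu(A_i)\RR(\cdot\mid A_i),\ \sum_i\nu(A_i)\RR(\cdot\mid A_i)\Bigr),
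\]
with null cells omitted, lies in $\mathcal D$. It converges weak-$*$ to $(\mu,\nu)$ under refinement. So zero belongs to the weak closure of $\mathcal D-\Pcal\times\Qcal$ in $L^1(\RR)^2$, and by convexity to its norm closure.

Let $X$ be an $n$-sample e-variable with bounded logarithm. For $(\P',\Q')\in\mathcal D$, the Donsker--Varadhan inequality gives
\[
\E_{\Q'^{\otimes n}}[\log X]\le n\G_b+\log\E_{\P'^{\otimes n}}[X].
\]
Letting the total variation distance from $(\P',\Q')$ to $\Pcal\times\Qcal$ tend to zero, we get $\inf_{\Q\in\Qcal}\E_{\Q^{\otimes n}}[\log X]\le n\G_b$.
\end{proof}

\subsection{One observation is useless, but two are perfect}

Let $\Omega$ be the Polish space of infinite subsets of $\N$. Think of $a\in\Omega$ as the jump times of a counter, which shows $N_k(a)=|a\cap\{1,\dots,k\}|$ at time $k$. The null says that at each fixed time the counter is unlikely to show an odd number, and the alternative says the same of even numbers:
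\begin{align*}
\Pcal&=\{\P:\P(N_k=i)\le2^{-i}\text{ for all $k$ and all odd }i\},\\
\Qcal&=\{\Q:\Q(N_k=i)\le2^{-i}\text{ for all $k$ and all even }i\}.
\end{align*}
The events $\{N_k=i\}$ are clopen, so both sets are weakly closed and convex.

\begin{theorem}\label{thm:two}
These hypotheses have the following properties.
\begin{enumerate}
\item[(a)] For every $X\in\Ecal$ there is $\Q\in\Qcal$ with $\Q(X\le1)=1$. Hence $\G=\G_b=0$, and $\pi_n(\alpha)=\alpha$ and $S(\alpha)=\infty$ for all $n$ and $\alpha$.
\item[(b)] There is a Borel set $C\subseteq\Omega^2$ with $(\P\otimes\P')(C)=0$ and $(\Q\otimes\Q')(C)=1$ for all $\P,\P'\in\Pcal$ and $\Q,\Q'\in\Qcal$. Hence $\G_b^{(2)}=\infty$.
\item[(c)] There is a stopping time that is almost surely infinite under every $\bP\in\Pad$, and has mean at most $4$ under every i.i.d.\ alternative.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For infinite $I\subseteq\N$, let $[I]$ be the set of its infinite subsets. We claim that $[I]$ carries a member of $\Pcal$ and a member of $\Qcal$.

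List $I$ in increasing order and group it into consecutive pairs. Group the pairs into consecutive blocks, with $4^r$ pairs in block $r\ge1$. Choose one pair uniformly from each block, independently, and let $a$ be their union. The event $N_k(a)=2r-1$ means that the pair $u<u'$ chosen in block $r$ satisfies $u\le k<u'$. At most one pair does so, and the event has probability at most $4^{-r}$. Thus the law of $a$ lies in $\Pcal$. To get a member of $\Qcal$, apply the same construction to $I\setminus\{\min I\}$ and add $\min I$ to $a$. Then $N_k=2r$ has probability at most $4^{-r}$. This proves the claim.

The Galvin--Prikry theorem \cite{GP} says that for every Borel $B\subseteq\Omega$, some $[I]$ is contained in $B$ or in its complement. Apply it to $B=\{X>1\}$. The first case is impossible, since $[I]$ carries a member of $\Pcal$. So $X\le1$ on $[I]$, which carries a member of $\Qcal$. It follows that $\G=\G_b=0$, and $S(\alpha)=\infty$ by Theorem~\ref{thm:rates}. A minimizing pair has $D=1$ by Jensen's inequality, so \eqref{eq:NPbound} with $y=1$ gives $\pi_n(\alpha)=\alpha$.

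(b) We read one counter at the jump times of the other. Let $a_{(j)}$ be the $j$th smallest element of $a$, and set
\[
A_{\rm odd}=\{(a,b):N_{a_{(j)}}(b)\text{ is odd and at least $j$, for infinitely many }j\}.
\]
Define $A_{\rm even}$ likewise. For fixed $a$ and $\P\in\Pcal$, the $j$th event in the definition of $A_{\rm odd}$ has $\P$-probability at most $\sum_{i\ge j}2^{-i}=2^{1-j}$. By the Borel--Cantelli lemma, for every $a$, $\P\in\Pcal$ and $\Q\in\Qcal$,
\begin{equation}\label{eq:sections}
\P\{b:(a,b)\in A_{\rm odd}\}=0,\qquad\Q\{b:(a,b)\in A_{\rm even}\}=0.
\end{equation}
If $b_{(j)}\le a_{(j)}$, then $N_{a_{(j)}}(b)\ge j$. For any $a$ and $b$, either $b_{(j)}\le a_{(j)}$ infinitely often or $a_{(j)}\le b_{(j)}$ infinitely often. Writing $\top$ for exchange of the two coordinates, we conclude that
\[
\Omega^2=A_{\rm odd}\cup A_{\rm odd}^\top\cup A_{\rm even}\cup A_{\rm even}^\top.
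\]
By \eqref{eq:sections} and Fubini's theorem, $C=A_{\rm odd}\cup A_{\rm odd}^\top$ has the stated properties. The e-variables $1+m\1_C$ show that $\G_b^{(2)}=\infty$.

(c) Let $\tau=\inf\{2t:(\omega_{2t-1},\omega_{2t})\in A_{\rm odd}\}$. By \eqref{eq:sections}, $\tau=\infty$ almost surely under $\Pad$. By (b) and symmetry, $\Q^{\otimes2}(A_{\rm odd})\ge1/2$ for every $\Q\in\Qcal$. So $\tau/2$ is geometric with mean at most two.
\end{proof}

\begin{remark}
Examples of mutually singular classes that no Borel set separates go back to Blackwell \cite{Blackwell} and to Mauldin, Preiss and von Weizs\"acker \cite{MPW}. What is new here is that a second observation separates the classes. Borel measurability matters in (a). By a result of Mokobodzki, under the continuum hypothesis such classes can be separated by a universally measurable set; see \cite{Talagrand}.
\end{remark}

\subsection{Analyticity cannot be dropped}

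\begin{theorem}\label{thm:nonanalytic}
There are convex sets $\Pcal'$ and $\Qcal'$ of laws on a Polish space for which $\G=\G_b=0$, although in the adaptive model two observations give a test with level zero and power one.
\end{theorem}

\begin{proof}
We first show that an undominated analytic set $\mathcal A\subseteq\Mone$ is not contained in the linear span of fewer than $\mathfrak c=2^{\aleph_0}$ measures. Join two measures if their total variation distance exceeds $1/m$. This graph is weakly open. By Feng's dichotomy for open graphs on analytic sets \cite{Feng}, $\mathcal A$ is either a countable union of sets containing no edge, or it contains a clique of size $\mathfrak c$. If the first case held for every $m$, then $\mathcal A$ would be separable in total variation, hence dominated. So $\mathcal A$ contains $\mathfrak c$ uniformly separated measures. But the span of fewer than $\mathfrak c$ measures has a norm dense subset of size less than $\mathfrak c$.

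Now take $\Pcal$, $\Qcal$ and $C$ from Theorem~\ref{thm:two}. Enumerate the undominated analytic subsets of $\Pcal$ as $\mathcal A_\gamma$, $\gamma<\mathfrak c$. By transfinite recursion, choose $\P_\gamma,\tilde\P_\gamma\in\mathcal A_\gamma$ so that all the chosen measures are linearly independent. Then $\Pcal'=\co\{\P_\gamma:\gamma<\mathfrak c\}$ meets every $\mathcal A_\gamma$ and contains none of them. Construct $\Qcal'\subseteq\Qcal$ in the same way.

For infinite $I$, the set $\{\P\in\Pcal:\P([I])=1\}$ is closed. It is undominated, because an uncountable almost disjoint family of infinite sets $J\subseteq I$ gives disjoint sets $[J]$, each carrying a member of $\Pcal$. Hence every $[I]$ carries a member of $\Pcal'$, and likewise a member of $\Qcal'$. The Galvin--Prikry argument gives $\G=\G_b=0$ as before.

Finally, let $(K_t)$ be a strategy in $\Pcal'$. The range of $K_2$ is an analytic subset of $\Pcal'$, so it is dominated. By the Halmos--Savage theorem, it is dominated by a countable mixture $\bar\P$ of its own members, and $\bar\P\in\Pcal$. The law of $(\omega_1,\omega_2)$ is then absolutely continuous with respect to $K_1\otimes\bar\P$, so it gives $C$ probability zero. The same argument shows that every strategy in $\Qcal'$ gives $C$ probability one.
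\end{proof}

\section{Summary}

For convex analytic hypotheses in the adaptive model, Theorem~\ref{thm:dual} reduces optimal betting and testing at every horizon to the set $\Lambda$ of likelihood ratio laws. Theorem~\ref{thm:num} gives the finitely additive projection pair of \cite{RLRR} a statistical meaning, and Theorems~\ref{thm:rates} and~\ref{thm:second} identify the resulting first and second order rates. Theorems~\ref{thm:two} and~\ref{thm:nonanalytic} show that adaptivity of the alternative and analyticity are both needed. We have not determined the second order term when no GROW e-variable with bounded logarithm exists. We also do not know whether, for each $m\ge2$, there are convex Borel hypotheses for which $m$ i.i.d.\ observations are useless but $m+1$ are not.

\begin{thebibliography}{99}
\small
\bibitem{BS} D. P. Bertsekas and S. E. Shreve. \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.
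\bibitem{Blackwell} D. Blackwell. There are no Borel SPLIFs. \emph{Ann. Probab.} 8, 1980.
\bibitem{BHLP} F. G. S. L. Brand\~ao, A. W. Harrow, J. R. Lee and Y. Peres. Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements. \emph{IEEE Trans. Inform. Theory} 66, 2020.
\bibitem{Breiman} L. Breiman. Optimal gambling systems for favorable games. \emph{Proc. Fourth Berkeley Symposium}, 1961.
\bibitem{Clerico} E. Clerico. Sequential testing of conditionally constrained hypotheses. arXiv:2606.06769, 2026.
\bibitem{DS} R. Degenne and G. Serr\'e. The optimal rates of sequential testing and bandit identification. arXiv:2612.05673, 2026.
\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential C}. North-Holland, 1988.
\bibitem{FZP} M. Fau\ss, A. M. Zoubir and H. V. Poor. Minimax optimal sequential hypothesis tests for Markov processes. \emph{Ann. Statist.} 48, 2020.
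\bibitem{Feng} Q. Feng. Homogeneity for open partitions of pairs of reals. \emph{Trans. Amer. Math. Soc.} 339, 1993.
\bibitem{GP} F. Galvin and K. Prikry. Borel sets and Ramsey's theorem. \emph{J. Symbolic Logic} 38, 1973.
\bibitem{GHK} P. Gr\"unwald, R. de Heide and W. Koolen. Safe testing. \emph{J. R. Stat. Soc. Ser. B} 86, 2024.
\bibitem{HS} P. J. Huber and V. Strassen. Minimax tests and the Neyman--Pearson lemma for capacities. \emph{Ann. Statist.} 1, 1973.
\bibitem{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{Kelly} J. L. Kelly. A new interpretation of information rate. \emph{Bell System Tech. J.} 35, 1956.
\bibitem{LRR} M. Larsson, A. Ramdas and J. Ruf. The numeraire e-variable and reverse information projection. \emph{Ann. Statist.} 53, 2025.
\bibitem{LRRtest} M. Larsson, J. Ruf and A. Ramdas. A complete characterization of testable hypotheses. Preprint, 2026.
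\bibitem{MPW} R. D. Mauldin, D. Preiss and H. von Weizs\"acker. Orthogonal transition kernels. \emph{Ann. Probab.} 11, 1983.
\bibitem{Modak} E. Modak, M. Bakshi, B. K. Dey and V. M. Prabhakaran. Sequential adversarial hypothesis testing. arXiv:2511.10181, 2025.
\bibitem{Peng} S. Peng. \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer, 2019.
\bibitem{RLRR} A. Ram, M. Larsson, J. Ruf and A. Ramdas. Strong duality for the GROW criterion. arXiv:2606.24768, 2026.
\bibitem{RR} A. Ram and A. Ramdas. The optimal betting wealth growth rate. arXiv:2604.25280, 2026.
\bibitem{Rusch} L. R\"uschendorf. On the distributional transform, Sklar's theorem, and the empirical copula process. \emph{J. Statist. Plann. Inference} 139, 2009.
\bibitem{SW} A. Schied and C.-T. Wu. Duality theory for optimal investments under model uncertainty. \emph{Statist. Decisions} 23, 2005.
\bibitem{Strassen} V. Strassen. Asymptotische Absch\"atzungen in Shannons Informationstheorie. \emph{Trans. Third Prague Conference on Information Theory}, 1962.
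\bibitem{Talagrand} M. Talagrand. Separation of orthogonal sets of measures (results of G. Mokobodzki). \emph{Ninth Winter School on Abstract Analysis}, 173--175, 1981.
\bibitem{WSA} A. B. Wagner, N. V. Shende and Y. Altu\u{g}. A new method for employing feedback to improve coding performance. \emph{IEEE Trans. Inform. Theory} 66, 2020.
\end{thebibliography}

\appendix
\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris} gives a universally measurable selector. Its restriction to some Borel set of full $\rho$-measure is Borel. Off that set, replace it by a fixed member of $\Qcal$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
A function $u$ is \emph{upper semianalytic} if $\{u>c\}$ is analytic for every $c$. If $u\ge0$ is upper semianalytic, then so are $(h,\P)\mapsto\int u(h,\cdot)\,d\P$ and $\Eup u$ \cite[Propositions~7.47 and~7.48]{BS}.

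\emph{Step 1: an upper semianalytic majorant.} For $N\in\N$, define upper semianalytic functions by
\[
u^N_N=E_N\wedge N,\qquad u^N_t=(E_t\wedge N)\vee\Eup u^N_{t+1}\quad(t<N).
\]
We claim that $u_0^N\le1$. Fix $\eps>0$ and construct a strategy in $\Pcal$ as follows. Given the law of the first $t<N$ observations, choose a Borel function $b_t$ with $0\le b_t\le\Eup u^N_{t+1}$ everywhere and $b_t=\Eup u^N_{t+1}$ almost surely. Then apply Lemma~\ref{lem:select} to the analytic set
\[
\Bigl\{(h,\P)\in\Omega^t\times\Pcal:\int u^N_{t+1}(h,\cdot)\,d\P>b_t(h)-\eps\Bigr\}.
\]
This gives $\bP\in\Pad$ with $\E_\bP[u^N_{t+1}\mid\omega_1,\dots,\omega_t]\ge\Eup u^N_{t+1}-\eps$ almost surely.

Let $\tau\le N$ be the first $t$ with $u^N_t=E_t\wedge N$. It agrees $\bP$-almost surely with a bounded stopping time. Since $u^N_t=\Eup u^N_{t+1}$ for $t<\tau$, we get
\[
u^N_0\le\E_\bP[E_\tau]+N\eps\le1+N\eps,
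\]
and the claim follows.

The functions $u^N_t$ increase in $N$ to upper semianalytic limits $u_t\ge E_t$. We have $u_0\le1$, and monotone convergence gives $\Eup u_{t+1}\le u_t$.

\emph{Step 2: a Borel majorant.} We use the first reflection theorem \cite[Theorem~35.10]{Kechris}, in the following dual form. Let $\Phi$ be a family of subsets of a Polish space $Z$. Suppose that $\{y:A_y\in\Phi\}$ is coanalytic whenever $Y$ is Polish and $A\subseteq Y\times Z$ is analytic. Then every analytic member of $\Phi$ is contained in a Borel member of $\Phi$.

Put $W_0=1$, and suppose that a Borel $W_t\ge u_t$ has been found. Take $Z=\Omega^t\times\Omega\times(0,\infty)$, and let $\Phi$ consist of the sets $A\subseteq Z$ whose sections are universally measurable and satisfy
\[
(\P\otimes\mathrm{Leb})(A_h)\le W_t(h)\qquad\text{for all }h\in\Omega^t,\ \P\in\Pcal.
\]
For analytic $A\subseteq Y\times Z$, the map $(y,h,\P)\mapsto(\P\otimes\mathrm{Leb})(A_{y,h})$ is upper semianalytic. To see this, split $(0,\infty)$ into unit intervals and use the integration fact above. Since $W_t$ is Borel and $\Pcal$ is analytic, $\{y:A_y\notin\Phi\}$ is a projection of an analytic set. So the reflection theorem applies.

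The analytic set $\{(h,\omega,r)\in Z:r<u_{t+1}(h,\omega)\}$ belongs to $\Phi$, because $\Eup u_{t+1}\le u_t\le W_t$. Let $B\in\Phi$ be a Borel superset, and put $W_{t+1}(h,\omega)=\mathrm{Leb}(B_{h,\omega})$. This function is Borel and dominates $u_{t+1}$. By Fubini's theorem it satisfies $\Eup W_{t+1}\le W_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conj}]
First restrict to $f$ with values in $[1/m,m]$. The supremum is then that of
\[
\int\bigl(U(g)-yDg\bigr)\,d\hat\nu-y\int g\,d\hat\mu_s
\]
over continuous $g\colon\hat\Omega\to[1/m,m]$. By Lusin's theorem for $\hat\mu+\hat\nu$, allowing Borel $g$ does not change it. Pointwise maximization gives the value
\[
\int U_m^*(yD)\,d\hat\nu-\frac ym\hat\mu_s(\hat\Omega),\qquad U_m^*(z)=\max_{1/m\le x\le m}\{U(x)-xz\}.
\]
As $m\to\infty$, the integrands increase to $U^*(yD)$. They are bounded below by the integrable function $U(1)-yD$, so monotone convergence proves the first claim.

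Now take $U=\log$ and $y=1$. Optimizing over constant multiples of $f$ turns the left side into $\sup_f(\E_\nu[\log f]-\log\E_\mu[f])-1$. This equals $H(\nu\mid\mu)-1$ by the finitely additive Donsker--Varadhan formula \cite[Lemma~2.4]{RLRR}. Since $U^*(z)=-\log z-1$, the second claim follows.
\end{proof}

\end{document}
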